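\documentclass[12pt, oneside]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[left=1in, right=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bD}{\mathbb D}
\newcommand{\sF}{\mathcal F}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sL}{\mathcal L}
\newcommand{\sX}{\mathcal X}
\newcommand{\sinf}{\mathcal S^\infty}
\newcommand{\bmo}{\mathrm{bmo}}
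\newcommand{\sibm}{\sinf\times\bmo}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{A Necessary and Sufficient Condition for the Well-Posedness of non-Markovian Quadratic BSDE Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which fully coupled quadratic BSDE systems with constant coefficients are globally well-posed for bounded, Lipschitz, path-dependent terminal conditions. If the system is not block triangular, even after a change of measure, the answer is the weak a-priori boundedness condition of Xing and \v Zitkovi\'c. When this condition holds, no further structure is needed. When it fails, some solution blows up in finite time, whatever subquadratic terms are added to the driver. With no assumption on the coupling, we show that a quadratic principal part gives a well-posed system for all subquadratic perturbations if and only if it satisfies the strict form of the condition. As an application, we find the exact threshold for the existence of bounded Nash equilibria in a two-player game.
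\end{abstract}

\section{Introduction}

\subsection{Quadratic systems of BSDEs}

Let $B$ be a $d$-dimensional Brownian motion. Given a driver $f$ and a terminal condition $\xi$, a backward stochastic differential equation (BSDE) asks for adapted processes $Y$ and $Z$, with values in $\R^n$ and $\R^{n\times d}$, such that
\begin{align}\label{bsde}
 Y=\xi+\int_\cdot^T f(t,Y,Z)\,dt-\int_\cdot^T Z\,dB .
\end{align}
We are concerned with systems ($n>1$) in which $f$ grows quadratically in $z$ and $\xi$ depends on the whole path of $B$.

Lipschitz systems were solved by Pardoux and Peng \cite{PP}, and scalar quadratic equations by Kobylanski \cite{Kob}. The problem of quadratic systems was posed by Peng \cite{Peng}. They can be solved for small $\xi$ \cite{Tev}, but not in general \cite{FdR}, so the question is which drivers are admissible for large data.

In the Markovian case, Xing and \v Zitkovi\'c \cite{XZ}, building on Bensoussan and Frehse \cite{BF}, obtain global solutions from two hypotheses: a structural bound on the growth of $f$, and an a-priori boundedness condition, called (AB), or (wAB) in a weaker form. Jackson and \v Zitkovi\'c \cite{JZ}, whose paper is our starting point, treat non-Markovian systems which are triangular and satisfy (AB). They also show that $Z$ is bounded when $\xi$ has a bounded Malliavin derivative. Other classes of non-Markovian systems are solved in \cite{HT,HR,Jac,FHT,FHT2}. Recently, Wang \cite{Wang} proved existence for all bounded $\xi$ for a family of two-dimensional systems which satisfy (wAB), and showed that uniqueness fails for most members of the family. A general theory of well-posedness must therefore ask for some regularity of $\xi$.

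The general conditions in this literature are all sufficient ones. The negative results known to us concern particular systems and rest on explicit formulas or symmetry. Besides \cite{FdR,Wang}, they include the complex Burgers equation \cite{PS} and the harmonic map flow \cite{CDY}. They do not tell us whether (AB) is a feature of the equations or only of the proofs.

\subsection{Our results}

\paragraph{The sharp condition.}
Let $q:\R^{n\times d}\to\R^n$ be homogeneous of degree two. We call a vector $a\neq0$ a barrier direction for $q$ if
\[
 a\cdot q(z)\le0\quad\text{whenever}\quad a^Tz=0 .
\]
This is the tangency condition for the half-spaces with outer normal $a$, familiar from viability theory (see \cite{BQR}). The driver $q$ satisfies (wAB) exactly when its barrier directions positively span $\R^n$.

Our main result, Theorem \ref{thm:main}, applies when the components of $q$ are quadratic forms and the system is irreducible, meaning that no linear change of variables and change of measure splits off a closed subsystem. Almost every $q$ is irreducible, unless $(n,d)=(2,1)$. The theorem says that (wAB) is \emph{equivalent} to each of the following: existence of a solution with bounded $Z$ for all bounded Lipschitz $\xi$; existence and uniqueness in $\sibm$ for all such $\xi$; and an a-priori bound on $Y$. It rests on Theorem \ref{thm:blow}, which produces finite-time blow-up for every $q$ whose barrier directions lie in an open half-space.

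\paragraph{Arbitrary principal parts.}
Theorem \ref{thm:robust} assumes neither that $q$ is polynomial nor that it is irreducible. It states that $q+g$ is well-posed for every subquadratic $g$ if and only if the strict barrier directions of $q$ positively span $\R^n$. Corollary \ref{cor:flag} shows that every well-posed polynomial system is block triangular, up to changes of measure, with blocks satisfying (wAB). In this sense triangularity and a-priori boundedness, the two hypotheses of \cite{JZ}, are the only sources of global regularity. We do not obtain an exact criterion for a single reducible driver, and Example \ref{exa:red} shows that barrier directions cannot provide one. Nor do we address existence for terminal conditions which are merely bounded.

\paragraph{The method.}
We build the singular solution forward in time and read off $\xi$ at the end. The difficulty is to make $\xi$ a regular function of the path, since the solution must react to Brownian increments over arbitrarily short intervals. We construct a finite sequence of small moves which, \emph{for every outcome of the noise}, contracts a large ball of starting points and shifts it by a fixed vector. Repeating it on intervals which accumulate at $t=0$ yields a solution that comes in from infinity, while the contraction makes $\xi$ forget the early increments at a geometric rate. The limit is taken by backward iteration of random contractions (see \cite{DF}). Repetition of one mechanism on shrinking time scales is a common device in the study of blow-up (see, e.g., \cite{Tao}).

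The sufficiency of (wAB) is the shorter half of the argument. It uses Lyapunov functions in the sense of \cite{XZ}, and follows \cite{BE,HR,JZ} in bounding $Z$ through the linear equation for the Malliavin derivative. The smallness needed for that equation comes from a pigeonhole argument over widely separated time scales.

\subsection{Structure of the paper}
The rest of this section sets up notation. Section \ref{sec:steer} constructs the contracting sequence of moves. The main results are stated and proved in Section \ref{sec:main}. Section \ref{sec:ex} treats a game with a sharp threshold and two further examples.

\subsection{Notations and preliminaries}

\paragraph{The probabilistic setup.}
We take for $\Omega$ the space of continuous paths $[0,T]\to\R^d$ starting at $0$, with the supremum norm and the Wiener measure $\bP$. The coordinate process is $B$, its augmented filtration is $(\sF_t)$, and $\bE_t=\bE[\,\cdot\,|\sF_t]$. Matrices carry the Frobenius norm, and $z^i$ is the $i$-th row of $z$. The closed ball of radius $R$ about $0\in\R^n$ is $O_R$. For a unit vector $\nu$ we set $\pi_\nu=I-\nu\nu^T$. Constants $C$ may change from line to line.

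\paragraph{Drivers.}
A \define{principal part} is a $C^1$ map $q:\R^{n\times d}\to\R^n$ with $q(sz)=s^2q(z)$ for $s>0$. It satisfies $|Dq(z)|\le C|z|$. We call it \define{polynomial} if its components are quadratic forms. A \define{lower-order term} is a deterministic Borel function $g(t,y,z)$, of class $C^1$ in $(y,z)$, such that
\begin{align}\label{lot}
 |g(t,0,0)|+|\partial_yg|\le L,\qquad |\partial_zg|\le C_\eps+\eps|z|\quad\text{for every }\eps>0 ,
\end{align}
for some constants $L$ and $C_\eps$. A \define{driver} is a sum $f=q+g$.

\paragraph{Terminal conditions.}
Let $\bD$ be the set of bounded, Malliavin differentiable $\xi$ for which $[\xi]\coloneqq\|D\xi\|_{L^\infty(dt\otimes d\bP)}$ is finite. We call $\xi$ \define{Lipschitz} if it is bounded and Lipschitz on $\Omega$. Such $\xi$ belong to $\bD$ (see \cite{CN}). The Clark--Ocone formula gives
\begin{align}\label{clark}
 \bE_s\big|\bE_t\xi-\bE_s\xi\big|\le[\xi]\sqrt{t-s},\qquad s\le t,\ \xi\in\bD .
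\end{align}

\paragraph{Solutions.}
The space $\sinf$ consists of the bounded continuous adapted processes, and $\bmo$ of the progressive $Z$ with
$\|Z\|_\bmo^2=\sup_\tau\|\bE_\tau\int_\tau^T|Z|^2dt\|_{L^\infty}<\infty$.
By path continuity, the supremum over stopping times equals the supremum over deterministic times. The same notation is used on subintervals. A solution is \define{regular} if both $Y$ and $Z$ are bounded. Two regular solutions with the same terminal value coincide, because they solve a common Lipschitz equation.

\section{Steering a solution forward in time}\label{sec:steer}

\subsection{Small moves}
For $r>0$ let $\psi(x)=(r\tanh(x_1/r),\dots,r\tanh(x_d/r))$, a bounded odd approximation of the identity on $\R^d$. Let $P_t$ be the Brownian semigroup and $\psi_t=P_{1-t}\psi$. In this subsection the time interval is $[0,1]$. For a principal part $q$ we put
\[
 \tilde q(z)=\bE\int_0^1q\big(z\nabla\psi_t(B_t)\big)\,dt .
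\]
This function is homogeneous of degree two. Since $\nabla\psi_t(B_t)=\bE_t\nabla\psi(B_1)$, it converges to $q$ locally uniformly as $r\to\infty$.

We say that a driver $F$ is \define{$\delta$-close to $q$ on} a ball $O\subset\R^n$ if, for each $t$, the function $F(t,\cdot,\cdot)-q$ is bounded by $\delta$ and $\delta$-Lipschitz on $(O+O_1)\times\{|z|\le1\}$.

\begin{lemma}\label{lem:move}
Given $q$ and $r$, there are $\rho>0$ and a $C^1$ map $\mu_q:\{|z|<2\rho\}\to\R^n$ with
\begin{align}\label{mu}
 \mu_q(z)=\tilde q(z)+O(|z|^3)
\end{align}
and the following property. For each $\eps>0$ there is $\delta>0$ such that, if $F$ is $\delta$-close to $q$ on a ball $O$, then for $y\in O$ and $|z|\le\rho$ the BSDE with driver $F$ has a solution with $|Y-y|\le1$, $|Z|\le1$,
\[
 Y_0=y\quad\text{and}\quad Y_1=y+z\psi(B_1)-\mu_q(z)-e(y,z).
\]
Here $e$ is deterministic, bounded by $\eps$ and $\eps$-Lipschitz, and $(Y_t,Z_t)$ is a continuous function of $(y,z,t,B_t)$.
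\end{lemma}

\begin{proof}
Let $\sX$ be the Banach space of maps $U:[0,1]\times\R^d\to\R^n$ with $U$ and $\nabla U$ bounded and continuous, normed by $\|U\|=\sup|U|+\sup|\nabla U|$. The operator $Gh(t,\cdot)=\int_t^1P_{s-t}h(s,\cdot)\,ds$ is bounded from the bounded Borel functions to $\sX$, and
\[
 d\,Gh(t,B_t)=-h(t,B_t)\,dt+\nabla Gh(t,B_t)\,dB_t .
\]
This is It\^o's formula for smooth $h$, and it extends by bounded convergence. Put $G_0h=Gh-Gh(0,0)$. If $U\in\sX$ satisfies
\begin{align}\label{mild}
 U=z\psi_\cdot+G_0\big[F(\cdot,y+U,\nabla U)\big],
\end{align}
then $(y+U(t,B_t),\nabla U(t,B_t))$ solves the BSDE. As $\psi$ is odd, we have $Y_0=y$ and $Y_1=y+z\psi(B_1)+U(1,0)$.

The map $\mathcal N(U)=G_0[q(\nabla U)]$ is $C^1$ on $\sX$. Its derivative is uniformly continuous on bounded sets, and $\|D\mathcal N(U)\|\le C\|U\|$. Choose $r_0\le1$ so that $\|D\mathcal N\|\le1/4$ on the ball of radius $r_0$, and $\rho$ so that $\|z\psi_\cdot\|\le r_0/4$ for $|z|\le2\rho$. For small $\delta$ the right side of \eqref{mild} is a $\frac12$-contraction of that ball. Let $U(y,z)$ be its fixed point, and $U_0(z)$ the fixed point for $F=q$. Both are Lipschitz in the parameters, uniformly in $F$. By the implicit function theorem $U_0$ is $C^1$, and $U_0=z\psi_\cdot+O(|z|^2)$. Hence
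\[
 \mu_q(z)\coloneqq-U_0(z)(1,0)=\bE\int_0^1q\big(\nabla U_0(z)(t,B_t)\big)\,dt
\]
is $C^1$ and satisfies \eqref{mu}.

The difference $V=U-U_0$ satisfies $V=\mathcal N(U)-\mathcal N(U_0)+E$, where $E$ is bounded by $C\delta$ and $C\delta$-Lipschitz in $(y,z)$. Thus $\|V\|\le C\delta$. Write $\Delta$ for the increment between two values of $(y,z)$, and let $A$, $A_0$ be the averages of $D\mathcal N$ over the segments joining the two values of $U$ and of $U_0$. Then
\[
 \Delta V=A\,\Delta V+(A-A_0)\Delta U_0+\Delta E .
\]
Here $\|A\|\le1/4$, and $\|A-A_0\|\to0$ uniformly as $\delta\to0$. So the Lipschitz constant of $V$ tends to zero with $\delta$, and we take $e=-V(1,0)$.
\end{proof}

\subsection{Contracting blocks}
We refer to the increment $z\psi(x)-\mu_q(z)$ as a move. We choose the matrix $z$, and the noise then chooses $x\in\R^d$. In what follows $\sQ$ is a finite set of principal parts, $v\in\R^n$ is a unit vector, and $\rho$ is small enough for all $q\in\sQ$. Sets $\sQ$ with more than one element are needed only for Theorem \ref{thm:robust}. We give $(\R^d)^N$ the norm $\max_i|x_i|$.

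\begin{definition}
A \define{block} for $(\sQ,v)$ \define{from radius $R$ to radius $R_*$} consists of numbers $r>0$ and $\lambda\ge1$, elements $q_1,\dots,q_N$ of $\sQ$, and Lipschitz maps $z_i=z_i(y,x_1,\dots,x_{i-1})$ from $O_R\times(\R^d)^{i-1}$ to $\{|z|\le\rho\}$, such that
\begin{align}\label{Phi}
 \Phi(y,x)=y+\lambda v+\sum_{i=1}^N\big(z_i\psi(x_i)-\mu_{q_i}(z_i)\big)
\end{align}
takes values in $O_{R_*/2}$ and is $\frac14$-Lipschitz in $y\in O_R$, for every $x\in(\R^d)^N$.
\end{definition}

\begin{proposition}\label{pro:block}
Let $H=\{\nu:|\nu|=1,\ \nu\cdot v\ge0\}$, and suppose that
\begin{align}\label{hyp}
 \text{for each $\nu\in H$ there are $q\in\sQ$ and $z$ with $\nu^Tz=0$ and $\nu\cdot q(z)>0$.}
\end{align}
Then there is $R_0$ such that a block from radius $R$ to radius $R_*$ exists whenever $R\ge R_*\ge R_0$.
\end{proposition}

\begin{proof}
\emph{Step 1: bringing one point into a fixed ball.}
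By \eqref{hyp} and compactness there are finitely many pairs $(q^*_j,\zeta_j)\in\sQ\times\R^{n\times d}$ with $\max_j\nu\cdot q^*_j(\pi_\nu\zeta_j)>0$ on $H$. Fix $r$ so large that
\[
 \max_j\ \nu\cdot\tilde q^*_j(\pi_\nu\zeta_j)\ge2c\quad\text{on }H
\]
for some $c>0$. This fixes $\psi$, $\rho$ and the maps $\mu_q$. Write $\mu^*_j=\mu_{q^*_j}$. Let $\chi_j$ be a smooth $[0,1]$-valued function on the unit sphere which equals $1$ where $\nu\cdot\tilde q^*_j(\pi_\nu\zeta_j)\ge2c$ and vanishes where this quantity is at most $c$. By \eqref{mu} there is $h>0$ such that $|h\zeta_j|\le\rho/2$ and
\begin{align}\label{push}
 \nu\cdot\mu^*_j(s\pi_\nu\zeta_j)\ge cs^2/2\qquad\text{if }0\le s\le h\text{ and }\chi_j(\nu)>0 .
\end{align}
For $p\in\R^n\setminus\{0\}$ and $\nu=p/|p|$ set
\[
 w_j(p)=h\,\chi_0(|p|)\,\chi_j(\nu)\,\pi_\nu\zeta_j ,\qquad w_j(0)=0,
\]
where $\chi_0$ is a smooth $[0,1]$-valued function which vanishes near $0$ and equals $1$ on $[1,\infty)$. The maps $w_j$ are Lipschitz, and $p^Tw_j(p)=0$.

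By \eqref{push}, the continuous function $\beta(\nu)=\sum_j\nu\cdot\mu^*_j(w_j(\nu))$ is nonnegative on the sphere and positive on $H$. Fix $0<\sigma<\min_H\beta$. Then $\beta(\nu)-\sigma\,\nu\cdot v$ is positive both on $H$ and off $H$, so it is at least some $c_1>0$. Define
\[
 \Psi(p,x)=p+\sigma v+\sum_j\big(w_j(p)\psi(x_j)-\mu^*_j(w_j(p))\big).
\]
There is a constant $C_1$ with $|\Psi-p|\le C_1$. Since the noise terms are orthogonal to $p$, we have $|\Psi|^2\le|p|^2-2c_1|p|+C_1^2$ for $|p|\ge1$. Hence there is $R_1$ such that
\begin{align}\label{confine}
 |\Psi(p,x)|^2\le\max\big(|p|^2-1,\,R_1^2\big)\qquad\text{for all $p$ and $x$.}
\end{align}
Put $R_0=4R_1$. Let $R\ge R_*\ge R_0$ and $\kappa=R_*/(4R)\le1/4$.

\smallskip
\emph{Step 2: contracting tangent vectors.}
Let $\nu$ be any unit vector. One of $\pm\nu$ lies in $H$, and $\pi_{-\nu}=\pi_\nu$. By \eqref{push}, some function $\nu\cdot\mu^*_j$ is therefore not constant on the segment from $0$ to $h\pi_\nu\zeta_j$. At some point $\zeta$ of this segment its gradient, an $n\times d$ matrix, satisfies $\pi_\nu\nabla(\nu\cdot\mu^*_j)(\zeta)\neq0$. By compactness there are finitely many pairs $(q'_l,\zeta'_l)$, with $q'_l\in\sQ$ and $|\zeta'_l|\le\rho/2$, such that, writing $\mu'_l=\mu_{q'_l}$,
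\[
 M_l(\nu)\coloneqq\pi_\nu\nabla(\nu\cdot\mu'_l)(\zeta'_l)\quad\text{satisfies}\quad\sum_l|M_l(\nu)|^2\ge c_2>0
\]
on the sphere. For $\gamma>0$ define the Lipschitz maps $k_l(u)=\gamma|u|M_l(u/|u|)$, with $k_l(0)=0$, and set
\[
 \Xi(u,x)=u+\sum_l\big(k_l(u)\psi(x_l)-D\mu'_l(\zeta'_l)\,k_l(u)\big).
\]
We have $u^Tk_l(u)=0$ and $u\cdot D\mu'_l(\zeta'_l)k_l(u)=\gamma|u|^2|M_l(u/|u|)|^2$. Therefore
\[
 |\Xi(u,x)|^2\le(1-2c_2\gamma+C\gamma^2)|u|^2\qquad\text{for all $u$ and $x$.}
\]
Fix $\gamma$ so that the factor is less than one. Apply $\Xi$ repeatedly, with new noise variables each time, starting from each of the basis vectors $e_1,\dots,e_n$. Use the same noise variables in all $n$ runs. After a fixed number of repetitions, all $n$ results have length at most $\kappa/(2\sqrt n)$.

Number the summands of a run consecutively by $i=1,\dots,N_1$, and let $(\mu'_i,\zeta'_i)$ now denote the pair used in the $i$-th summand. It is the same in all runs. Let $K_i:\R^n\to\R^{n\times d}$ be the linear map which sends $e_\alpha$ to the matrix $k_l(u)$ in the $i$-th summand of the run from $e_\alpha$. Then $K_i$ is a bounded Lipschitz function of $(x_1,\dots,x_{i-1})$. The linear map
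\[
 J(x)u=u+\sum_{i=1}^{N_1}\big((K_iu)\psi(x_i)-D\mu'_i(\zeta'_i)\,K_iu\big)
\]
sends each $e_\alpha$ to the result of its run, so its norm is at most $\kappa/2$ for every $x$.

\smallskip
\emph{Step 3: contracting the whole ball.}
For $\eps>0$ and $y\in O_R$ let
\[
 \Theta_\eps(y,x)=\sum_{i=1}^{N_1}\big((\zeta'_i+\eps K_iy)\psi(x_i)-\mu'_i(\zeta'_i+\eps K_iy)\big).
\]
For small $\eps$ all the matrices $\zeta'_i+\eps K_iy$ have norm at most $\rho$. Since the $\mu'_i$ are $C^1$, we have $\partial_y\Theta_\eps=\eps(J(x)-I)+o(\eps)$, uniformly in $y\in O_R$ and $x$. Take $\eps=1/N_2$ and repeat these moves $N_2$ times, with new noise but with the same $y$:
\[
 \Phi_1(y,x^1,\dots,x^{N_2})=y+\sum_{s=1}^{N_2}\Theta_{1/N_2}(y,x^s).
\]
Then
\[
 \partial_y\Phi_1=\frac1{N_2}\sum_{s=1}^{N_2}J(x^s)+o(1)\qquad\text{as }N_2\to\infty,
\]
uniformly. We fix $N_2$ so that $\Phi_1$ is $\kappa$-Lipschitz in $y\in O_R$.

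\smallskip
\emph{Step 4: moving the contracted ball rigidly.}
The point $p_0=\Phi_1(0,x^1,\dots,x^{N_2})$ is a Lipschitz function of the noise, bounded by some possibly large $C_2$. Fix an integer $N_3\ge\max(C_2^2,1/\sigma)$. For $1\le s\le N_3$ let $p_s$ be obtained by applying $\Psi$ to $p_{s-1}$, with new noise each time. By \eqref{confine}, $|p_{N_3}|\le R_1$. The map
\[
 \Phi=\Phi_1+(p_{N_3}-p_0)
\]
has the form \eqref{Phi} with $\lambda=N_3\sigma\ge1$. The added moves do not depend on $y$, so $\Phi$ is still $\kappa$-Lipschitz in $y$. Finally, $|\Phi|\le|\Phi_1-p_0|+|p_{N_3}|\le\kappa R+R_1\le R_*/2$.
\end{proof}

By Brownian scaling, a block can be carried out on any time interval.

\begin{corollary}\label{cor:real}
For each block there are $\delta>0$ and $\Lambda<\infty$ with the following property. Let $f$ be a driver, $\bar y\in\R^n$ and $0\le s<s'\le T$. Put $\tau=(s'-s)/N$, $s_i=s+i\tau$ and $X_i=\tau^{-1/2}(B_{s_i}-B_{s_{i-1}})$. Suppose that for each $i$ the driver
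\begin{align}\label{rescaled}
 F_i(t,y,z)=\tau f(s_{i-1}+\tau t,\,y,\,\tau^{-1/2}z)
\end{align}
is $\delta$-close to $q_i$ on $\bar y+O_{R+N}$. Then there is a map $\hat\Phi:O_R\times(\R^d)^N\to O_{R_*}$, which is $\frac12$-Lipschitz in $y$ and $\Lambda$-Lipschitz in $x$, such that for every $\sF_s$-measurable $O_R$-valued $\eta$ there is a regular solution on $[s,s']$ with
\[
 Y_s=\bar y+\eta\quad\text{and}\quad Y_{s'}=\bar y-\lambda v+\hat\Phi(\eta,X).
\]
\end{corollary}

\begin{proof}
Let $\eps\le1$, and take $\delta$ and the errors $e_i$ from Lemma \ref{lem:move}, applied to $q_i$ and $F_i$. With $z_i=z_i(y,x_1,\dots,x_{i-1})$ as in the block, define
\[
 y_0=\bar y+y,\qquad y_i=y_{i-1}+z_i\psi(x_i)-\mu_{q_i}(z_i)-e_i(y_{i-1},z_i).
\]
Each step has length at most $1$, so the $y_i$ stay in $\bar y+O_{R+N}$. They are Lipschitz in $(y,x)$ with a constant which depends only on the block. Thus
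$\hat\Phi\coloneqq y_N-\bar y+\lambda v=\Phi-\sum_ie_i(y_{i-1},z_i)$
differs from $\Phi$ by a function whose size and Lipschitz constant are $O(\eps)$. It has the stated properties once $\eps$ is small.

On $[s_{i-1},s_i]$, the substitution $t\mapsto s_{i-1}+\tau t$, $Z\mapsto\tau^{1/2}Z$ turns the BSDE with driver $f$ into the BSDE on $[0,1]$ with driver $F_i$. For $(y,x)=(\eta,X)$ the parameters $(y_{i-1},z_i)$ are $\sF_{s_{i-1}}$-measurable. We may therefore insert them into the solution from Lemma \ref{lem:move} and concatenate the $N$ pieces.
\end{proof}

\section{Well-posedness and blow-up}\label{sec:main}

\subsection{The main results}
A set of vectors \define{positively spans} $\R^n$ if every vector is a finite combination of them with nonnegative coefficients. In that case a finite subset already does so.

\begin{definition}
A vector $a\ne0$ is a \define{barrier direction} for a principal part $q$ if $a\cdot q(z)\le0$ whenever $a^Tz=0$. It is \define{strict} if the inequality is strict for all such $z\neq0$. A driver $f$ \define{satisfies (wAB)} if there are a constant $L$ and nonzero vectors $a_1,\dots,a_M$ which positively span $\R^n$, such that
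\begin{align}\label{wab}
 a_m\cdot f(t,y,z)\le L(1+|y|)+L\,|a_m^Tz|\,(1+|z|)\qquad\text{for all }m,t,y,z .
\end{align}
\end{definition}

For our drivers, this is the condition of \cite{XZ} with linear growth in $y$ allowed. If $q+g$ satisfies \eqref{wab}, then scaling $z$ shows that the $a_m$ are barrier directions for $q$. Conversely, let $a$ be a unit barrier direction. Comparing $q(z)$ with $q(\pi_az)$ gives
\begin{align}\label{bar}
 a\cdot q(z)\le-c|z|^2+C_0|a^Tz||z| ,
\end{align}
with $c=0$ in general and $c>0$ if $a$ is strict. So $q$ satisfies (wAB) if and only if its barrier directions positively span $\R^n$. If its strict barrier directions do, then $q+g$ satisfies (wAB) for every lower-order term $g$.

\begin{definition}
A driver $f$ is \define{well-posed} if, for each $\xi\in\bD$, equation \eqref{bsde} has exactly one solution in $\sibm$, and this solution is regular. It \define{blows up} if there are a Lipschitz $\xi$, times $t_k\downarrow0$ and a pair $(Y,Z)$ on $(0,T]$ which is a regular solution of \eqref{bsde} on each $[t_k,T]$, such that $\essinf|Y_{t_k}|\to\infty$.
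\end{definition}

Since regular solutions are unique, a terminal condition as in the second definition admits no regular solution on $[0,T]$.

A \define{Girsanov term} is a map $z\mapsto z\,\ell(z)$ with $\ell:\R^{n\times d}\to\R^d$ linear. Adding it to a driver corresponds to a change of measure, and has no effect on barrier directions. For a subspace $W\subset\R^n$, let $W^d$ be the set of matrices with columns in $W$.

\begin{definition}
A polynomial principal part $q$ is \define{reducible} if there are a subspace $\{0\}\ne W\ne\R^n$ and a Girsanov term such that $q(z)-z\,\ell(z)$ modulo $W$ depends only on $z$ modulo $W^d$. Otherwise it is \define{irreducible}.
\end{definition}

\begin{theorem}\label{thm:main}
Let $q$ be an irreducible polynomial principal part. For the driver $f=q$ the following are equivalent.
\begin{enumerate}
\item The barrier directions of $q$ positively span $\R^n$, that is, (wAB) holds.
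\item The driver is well-posed.
\item Every Lipschitz $\xi$ admits a regular solution.
\item Every Lipschitz $\xi$ admits exactly one solution in $\sibm$.
\item For each $M$ there is $C$ such that $|Y|\le C$ for every regular solution with $|Y_T|\le M$.
\end{enumerate}
If they fail, then $q+g$ blows up for every lower-order term $g$.
\end{theorem}

\begin{theorem}\label{thm:robust}
Let $q$ be any principal part. If its strict barrier directions positively span $\R^n$, then $q+g$ is well-posed for every lower-order term $g$. Otherwise $q+g$ blows up for some lower-order term $g$.
\end{theorem}

We first prove the following two results, which hold for all principal parts.

\begin{theorem}\label{thm:blow}
Suppose there is a unit vector $v$ such that $a\cdot v<0$ for every barrier direction $a$ of $q$ (in particular, if there is none). Then $q+g$ blows up for every lower-order term $g$.
\end{theorem}

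\begin{theorem}\label{thm:exist}
Every driver which satisfies (wAB) is well-posed.
\end{theorem}

\subsection{Blow-up}
For $0<T_0\le T$ let $t_k=T_0/(k+1)$, $k\ge0$.

\begin{lemma}\label{lem:cascade}
Suppose that for each $k\ge1$ we are given a block in the direction $v$ from radius $R_k$ to radius $R_{*,k}$, with constants $N_k$, $\lambda_k$, $\Lambda_k$, such that
\[
 R_{*,k+1}\le R_k\quad\text{and}\quad R_k+\Lambda_k\sqrt{N_k}=O(\sqrt k).
\]
Suppose that $f$ satisfies the hypothesis of Corollary \ref{cor:real} for the $k$-th block on $[t_k,t_{k-1}]$, with $\bar y=\bar y_k\coloneqq(\lambda_1+\dots+\lambda_k)v$. Then $f$ blows up.
\end{lemma}

\begin{proof}
Let $\hat\Phi_k$ and $X^k$ be the map and the normalized increments from Corollary \ref{cor:real}, and write $\phi_k=\hat\Phi_k(\cdot,X^k)$. The step length is $\tau_k=T_0/(N_kk(k+1))$, and $X^k$ is $2\tau_k^{-1/2}$-Lipschitz on $\Omega$. For $l>k\ge0$ put
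\[
 \eta_k^l=\phi_{k+1}\circ\dots\circ\phi_l(0).
\]
This variable is $\sF_{t_k}$-measurable, and $|\eta_k^{l+1}-\eta_k^l|\le2^{k-l}R_l$. So $\eta_k^l$ converges uniformly on $\Omega$ as $l\to\infty$. For $k\ge1$ the limits satisfy $\eta_k\in O_{R_k}$ and $\eta_{k-1}=\phi_k(\eta_k)$. Moreover, $\eta_0$ is bounded, and each $\eta_0^l$, hence also $\eta_0$, has Lipschitz constant at most
\[
 \sum_{k\ge1}2^{-(k-1)}\,\Lambda_k\cdot2\tau_k^{-1/2}<\infty .
\]
Corollary \ref{cor:real} gives a regular solution on $[t_k,t_{k-1}]$ from $\bar y_k+\eta_k$ to $\bar y_{k-1}+\eta_{k-1}$, where $\bar y_0=0$. These pieces form a solution on $(0,T_0]$ with $Y_{T_0}=\eta_0$. On $[T_0,T]$ we set $Z=0$ and solve $\dot Y=-f(t,Y,0)$ forward. This equation is Lipschitz in $y$, so $\xi\coloneqq Y_T$ is bounded and Lipschitz. Finally, $|Y_{t_k}|\ge k-R_k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blow}]
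No element of $H$ is a barrier direction, which is \eqref{hyp} for $\sQ=\{q\}$. Take a block with $R=R_*=R_0$ and use it for every $k$. By homogeneity, the rescaled drivers \eqref{rescaled} on $[t_k,t_{k-1}]$ differ from $q$ by $\tau_kg(\cdot,y,\tau_k^{-1/2}z)$. By \eqref{lot}, on the set where $|y|\le k\lambda+R+N+1$ and $|z|\le1$, the size and the Lipschitz constant of this function are at most
\[
 L\tau_k(k\lambda+R+N+2)+C_\eps\sqrt{\tau_k}+\eps .
\]
Since $k\tau_k\le T_0$, this is at most $\delta$ for all $k$ if $\eps=\delta/2$ and $T_0$ is small. Lemma \ref{lem:cascade} applies.
\end{proof}

\begin{remark}
If $q$ is polynomial and $g=0$, then $\xi$ can be taken to have bounded Fr\'echet derivatives of all orders. Indeed, $\mu_q$ is then smooth. For small $\gamma$ we have $|\Xi(u,x)|\ge|u|/2$, so the runs in Step 2 of Proposition \ref{pro:block} stay away from $u=0$, and $\hat\Phi=\Phi$ has bounded derivatives of all orders. Let $b_k^j$ be the supremum of the $j$-th derivative of $\eta_k^l$. The chain rule bounds $b_{k-1}^j$ by $\frac12b_k^j$ plus a polynomial in $k,b_k^1,\dots,b_k^{j-1}$. By induction on $j$, the $b_k^j$ grow at most polynomially in $k$, uniformly in $l$. By interpolation, all derivatives of $\eta_0^l$ converge uniformly.
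\end{remark}

\subsection{Existence and uniqueness under (wAB)}
Throughout this subsection $f=q+g$ satisfies \eqref{wab}. We begin with standard facts about the linear equation
\begin{align}\label{lin}
 U=U_b+\int_\cdot^b(\alpha U+AV)\,dt-\int_\cdot^bV\,dB\qquad\text{on }[s,b],
\end{align}
where $A$ takes values in the linear maps $\R^{n\times d}\to\R^n$. There are constants $\eps_0,C_*>0$, depending only on $n$ and $d$, such that every solution in $\sibm$ satisfies
\begin{align}\label{small}
 \|U\|_{\sinf}+\|V\|_\bmo\le C_*\|U_b\|_{L^\infty}\qquad\text{if }(b-s)\|\alpha\|_{L^\infty}+\|A\|_\bmo\le\eps_0 .
\end{align}
Indeed, conditional expectation and It\^o's formula for $|U|^2$ bound the left side by a constant times $\|U_b\|_{L^\infty}+\sup_t\|\bE_t\int_t^b|\alpha U+AV|\,du\|_{L^\infty}$ (see \cite[Proposition 2.1]{JZ}). The second term is absorbed by the conditional Cauchy--Schwarz inequality.

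\begin{lemma}\label{lem:local}
Let $\xi\in\bD$ be $\sF_b$-measurable.
\begin{enumerate}
\item There is $\delta>0$, depending only on $f$ and a bound for $[\xi]$, such that a regular solution with $Y_b=\xi$ exists on $[(b-\delta)^+,b]$.
\item If $(Y,Z)$ is a regular solution on $[s,b]$ with $Y_b=\xi$, then $\sup_{s\le t\le b}[Y_t]<\infty$. For almost every $\theta\le s$, the pair $(D_\theta Y,D_\theta Z)$ lies in $\sibm$ and solves \eqref{lin} with $(\alpha,A)=(\partial_yf,\partial_zf)(\cdot,Y,Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compose $f$ with a smooth truncation in $z$ which is the identity for $|z|\le K$. The new driver has bounded continuous derivatives in $(y,z)$, and its solution has bounded $Y$. By \cite[Proposition 5.3]{EPQ}, this solution is Malliavin differentiable, $(D_\theta Y,D_\theta Z)$ solves the linearized equation on $[\theta,b]$, and $Z_t=D_tY_t$. It\^o's formula gives
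\[
 |D_\theta Y_t|^2+\tfrac12\bE_t\int_t^b|D_\theta Z|^2du\le e^{c(K)(b-t)}[\xi]^2,\qquad\theta\le t\le b .
\]
For the first claim take $K\ge2[\xi]$ and $e^{c(K)\delta}\le4$, so that $|Z|\le K$ on $[(b-\delta)^+,b]$. For the second take $K\ge\|Z\|_{L^\infty}$.
\end{proof}

Next we construct a Lyapunov function. Iterated exponentials go back to \cite{BF}; here they are used without triangular growth. Set
\[
 \sL h(y,z)=\tfrac12\tr\big(z^TD^2h(y)z\big)-Dh(y)\,q(z).
\]

\begin{lemma}\label{lem:lyap}
For each $R$ there is a smooth $h$ with $\sL h(y,z)\ge2|z|^2$ for all $y\in O_R$ and all $z$.
\end{lemma}

\begin{proof}
After relabelling and normalizing, $a_1,\dots,a_n$ is a basis of unit barrier directions. Let $S_k$ be the compact set of $(y,z)$ with $y\in O_R$, $|z|=1$ and $a_1^Tz=\dots=a_k^Tz=0$. We show by downward induction on $k$ that $\sL h>0$ on $S_k$ for some smooth $h$. The set $S_n$ is empty, and the case $k=0$ gives the lemma by homogeneity. We use the identity
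\[
 \sL e^{\kappa h}=\kappa e^{\kappa h}\big(\sL h+\tfrac\kappa2|Dh\,z|^2\big).
\]
Suppose $\sL h>0$ on $S_k$, and let $C_0$ be as in \eqref{bar}. For large $\kappa$ the function $h_1=e^{\kappa h}$ satisfies $\sL h_1>C_0|Dh_1z|$ on $S_k$. By compactness there is $\delta>0$ such that this inequality holds at all points of $S_{k-1}$ with $|a_k^Tz|\le\delta$. Put $h_2(y)=a_k\cdot y+\eps h_1(y)$, where $\eps>0$ and $\eps|Dh_1|\le\delta$ on $O_R$. At a point of $S_{k-1}$ where $Dh_2z=0$ we have $|a_k^Tz|=\eps|Dh_1z|\le\delta$, and so
\[
 \sL h_2=-a_k\cdot q(z)+\eps\sL h_1\ge\eps\big(\sL h_1-C_0|Dh_1z|\big)>0 .
\]
By compactness again, $\sL e^{\kappa h_2}>0$ on all of $S_{k-1}$ for large $\kappa$.
\end{proof}

\begin{lemma}\label{lem:est}
For each $R$ there are $C$ and $\gamma\in(0,1]$ such that every solution in $\sibm$ on an interval $[s,b]$, with $|Y_b|\le R$, satisfies $\|Y\|_{\sinf}+\|Z\|_\bmo\le C$ and
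\begin{align}\label{energy}
 \bE_s\int_s^b|Z|^2dt\le C(b-s)+C\big(\bE_s|Y_b-\bE_sY_b|\big)^\gamma\quad\text{a.s.}
\end{align}
\end{lemma}

\begin{proof}
We use the following facts from \cite[Chapters 2 and 3]{Kaz}. If $\beta\in\bmo$, then $\mathcal E(\int\beta\,dB)$ is the density process of a probability measure $\bQ$ with the same $\bmo$ space as $\bP$. It satisfies a reverse H\"older inequality, so that $\bE^\bQ_s|\zeta|\le C(\bE_s|\zeta|^p)^{1/p}$, where $C$ and $p<\infty$ depend only on a bound for $\|\beta\|_\bmo$.

The last term of \eqref{wab}, evaluated along the solution, equals $a_m^TZ\beta_m$ with $|\beta_m|\le L(1+|Z|)$. Let $\bQ_m$ correspond to $\beta_m$. For $t\in[s,b]$ and bounded $\sF_t$-measurable $\eta$ we obtain
\begin{align}\label{max}
 a_m\cdot(Y_t-\eta)\le\bE_t^{\bQ_m}\Big[a_m\cdot(Y_b-\eta)+L\int_t^b(1+|Y|)\,du\Big].
\end{align}
Positive spanning gives $|y|\le C\max_ma_m\cdot y$. With $\eta=0$, Gronwall's inequality now bounds $Y$. Take $h$ from Lemma \ref{lem:lyap} for a ball containing the values of $Y$. On that ball $|Dh\,g|\le C+|z|^2$ by \eqref{lot}, so It\^o's formula yields
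\begin{align}\label{ito}
 \bE_t\int_t^b|Z|^2du\le\bE_th(Y_b)-h(Y_t)+C(b-t)\le C\,\bE_t|Y_b-Y_t|+C(b-t).
\end{align}
This bounds $\|Z\|_\bmo$, and hence $\|\beta_m\|_\bmo$. Now use \eqref{max} with $t=s$ and $\eta=\bE_sY_b$. As $Y_b-\eta$ is bounded, the reverse H\"older inequality gives
\[
 |Y_s-\eta|\le C\big(\bE_s|Y_b-\eta|\big)^{1/p}+C(b-s).
\]
Together with \eqref{ito}, this proves \eqref{energy} with $\gamma=1/p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Fix $\xi\in\bD$. Let $t_*$ be the infimum of the times $t$ such that a regular solution exists on $[t,T]$. By Lemma \ref{lem:local}, $t_*<T$. These solutions form one pair $(Y,Z)$ on $(t_*,T]$, with $[Y_t]<\infty$ for each $t>t_*$. By Lemma \ref{lem:est} there is $C_1$ such that $|Y_s|\le C_1$ and $\bE_s\int_s^T|Z|^2dt\le C_1$ for all $s>t_*$. In particular $|f(\cdot,Y,Z)|\le C(1+|Z|^2)$.

Let $\eps\in(0,1)$ and let $N\ge C_1/\eps$ be an integer. Choose successively times $b_0>b_1>\dots>b_N$ in $(t_*,T]$ with
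\[
 b_0-t_*\le\eps\quad\text{and}\quad[Y_{b_{j-1}}]\sqrt{b_j-t_*}\le\eps,\qquad1\le j\le N .
\]
Fix $s\in(t_*,b_N]$. The $\sF_s$-measurable events
\[
 E_j=\Big\{\bE_s\int_{b_j}^{b_{j-1}}|Z|^2dt\le\eps\Big\},\qquad1\le j\le N,
\]
cover $\Omega$ up to a null set, because the $N$ conditional expectations add up to at most $C_1$. Write $Y_{b_j}=\bE_{b_j}Y_{b_{j-1}}+\bE_{b_j}\int_{b_j}^{b_{j-1}}f\,dt$ and apply \eqref{clark} to the first term. On $E_j$ we find
\[
 \bE_s|Y_{b_j}-\bE_sY_{b_j}|\le\eps+2\,\bE_s\int_{b_j}^{b_{j-1}}|f|\,dt\le C\eps .
\]
Thus \eqref{energy}, applied on $[s,b_j]$, shows that
\[
 \bE_s\int_s^{b_N}|Z|^2dt\le C\eps^\gamma
\]
on each $E_j$, and hence almost surely. The constants do not depend on $s$ or $\eps$.

We have $|\partial_yf|\le L$ and $|\partial_zf|\le C(1+|z|)$. So for a small enough $\eps$, estimate \eqref{small} applies to $(D_\theta Y,D_\theta Z)$ on $[s,b_N]$ for every $s\in(t_*,b_N]$. It gives $[Y_s]\le C_*[Y_{b_N}]$. By the first part of Lemma \ref{lem:local}, the regular solution extends to $[(s-\delta)^+,T]$ with $\delta$ independent of $s$. Taking $s$ close to $t_*$ shows that $t_*=0$ and that the solution is regular on $[0,T]$.

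Let $(Y',Z')\in\sibm$ be another solution, and suppose $Y'_b=Y_b$ for some $b$. Since $\sup_t[Y_t]<\infty$, \eqref{clark} and \eqref{energy} show that the $\bmo$ norms of both $Z$ and $Z'$ on $[(b-\delta)^+,b]$ tend to zero with $\delta$, uniformly in $b$. The difference of the two solutions satisfies \eqref{lin} with $U_b=0$, $|\alpha|\le L$ and $|A|\le C(1+|Z|+|Z'|)$. By \eqref{small} it vanishes on $[(b-\delta)^+,b]$ for a fixed $\delta>0$. Starting from $b=T$, we reach $0$ in finitely many steps.
\end{proof}

\subsection{The characterizations}
For polynomial $q$, the gap between the hypotheses of Theorems \ref{thm:blow} and \ref{thm:exist} is closed by linear algebra.

\begin{lemma}\label{lem:alg}
Let $q$ be polynomial, and suppose that the hypothesis of Theorem \ref{thm:blow} fails. Then there are $k\ge1$ and barrier directions $a_0,\dots,a_k$ with sum zero which span a space of dimension $k$. Its orthogonal complement $W$ satisfies $q(W^d)\subset W$. For a suitable Girsanov term, $q(z)-z\,\ell(z)$ modulo $W$ depends only on $z$ modulo $W^d$, and the resulting principal part on $\R^n/W$ satisfies (wAB).
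\end{lemma}

\begin{proof}
The unit barrier directions form a compact set. Its convex hull contains $0$, since otherwise a separating hyperplane would give $v$. By Carath\'eodory's theorem, $0$ is a convex combination, with positive weights, of affinely independent points of this set. Multiplying the points by their weights gives $a_0,\dots,a_k$. By affine independence, every linear relation among them is a multiple of $\sum a_i=0$.

Write $q(z)=\Gamma(z,z)$ with $\Gamma$ symmetric and bilinear, and let $w\in W^d$. The numbers $a_i\cdot q(w)$ are nonpositive and have sum zero, so they vanish. If $a_i^Tz=0$, then
\[
 a_i\cdot q(z)+2s\,a_i\cdot\Gamma(z,w)=a_i\cdot q(z+sw)\le0\qquad\text{for all }s\in\R,
\]
which forces $a_i\cdot\Gamma(z,w)=0$. Hence $2a_i\cdot\Gamma(z,w)=a_i^Tz\,\ell_i(w)$ for all $z$, with $\ell_i:W^d\to\R^d$ linear. Summing over $i$ gives $\sum_ia_i\,\ell_i(w)^T=0$, so all the $\ell_i$ are equal. Extend this common map linearly to $\ell:\R^{n\times d}\to\R^d$. Then $a_i\cdot(q(z)-z\,\ell(z))$ is unchanged when $z$ is replaced by $z+w$. The $a_i$ are barrier directions for the induced map on $\R^n/W\cong W^\perp$, and they positively span that space.
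\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:exist} and Lemma \ref{lem:est}, (1) implies (2)--(5). Suppose that (1) fails. If the hypothesis of Theorem \ref{thm:blow} failed too, irreducibility would force $W=\{0\}$ in Lemma \ref{lem:alg}, and (1) would hold. Therefore $q+g$ blows up for every $g$. Taking $g=0$, we see that (2) and (3) fail.

To disprove (5), take the construction in the proof of Theorem \ref{thm:blow} with $g=0$. Let $Y$ equal the constant $k\lambda v$ on $[0,t_k]$, and then carry out the blocks $k,k-1,\dots,1$. This gives a regular solution with $|Y_T|\le R_0$ and $|Y_0|\ge k$.

Finally, suppose (4) holds. By Brownian scaling it holds on every time horizon. Let $(Y,Z)$ be the solution which blows up, and let $(Y',Z')\in\sibm$ have the same terminal value. Condition on $\sF_{t_k}$. For almost every initial piece of the path, both pairs are $\sibm$-solutions on $[t_k,T]$, driven by $B-B_{t_k}$, with the same Lipschitz terminal condition. So $Y'_{t_k}=Y_{t_k}$ for every $k$, which contradicts the boundedness of $Y'$.
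\end{proof}

For $n\ge2$, the function
\begin{align}\label{gauge}
 (q,\nu)\mapsto\max\{\nu\cdot q(z):\nu^Tz=0,\ |z|=1\},\qquad|\nu|=1,
\end{align}
is continuous, for locally uniform convergence in $q$. In particular, the strict barrier directions form an open set.

\begin{proof}[Proof of Theorem \ref{thm:robust}]
The first claim follows from \eqref{bar} and Theorem \ref{thm:exist}. It covers $n=1$, where all directions are strict barrier directions. Suppose now that $n\ge2$ and that the strict barrier directions do not positively span $\R^n$. They then lie in a half-space $\{a\cdot v\le0\}$ with $|v|=1$ and, forming an open set, in its interior. So for each $\nu\in H$ there is $z\ne0$ with $\nu^Tz=0$ and $\nu\cdot q(z)\ge0$. It follows that \eqref{hyp} holds for each of the sets
\[
 \sQ_j=\big\{z\mapsto q(z)\pm j^{-1}|z|^2e_\alpha:\ 1\le\alpha\le n\big\},\qquad j\ge1 .
\]
By Proposition \ref{pro:block} there are radii $R^{(1)}\le R^{(2)}\le\dots$ and, for each $j$, a block for $(\sQ_j,v)$ from radius $R^{(j+1)}$ to radius $R^{(j)}$. Take $T_0=T$ and use the block with index $j(k)$ on $[t_k,t_{k-1}]$. Here $j(k)$ increases to infinity in steps of at most one, and so slowly that the growth condition of Lemma \ref{lem:cascade} holds.

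Let $\chi$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$. For $t$ in the $i$-th step $(s_{i-1},s_i]$ of the $k$-th block, whose principal part is $q_i\in\sQ_{j(k)}$, define
\[
 g(t,z)=\chi(\tau_k|z|^2)\,\big(q_i(z)-q(z)\big),
\]
and put $g(0,\cdot)=0$. On the $k$-th block we have $|\partial_zg|\le C|z|/j(k)$, and $g$ vanishes for $|z|\ge2\tau_k^{-1/2}$. Since $j(k)\to\infty$, $g$ satisfies \eqref{lot}. The rescaled drivers \eqref{rescaled} of $q+g$ equal $q_i$ for $|z|\le1$, so Lemma \ref{lem:cascade} applies.
\end{proof}

\begin{corollary}\label{cor:flag}
Let $q$ be a polynomial principal part which does not blow up. Then there are subspaces $\R^n=W_0\supsetneq W_1\supsetneq\dots\supsetneq W_p=\{0\}$ with $q(W_j^d)\subset W_j$, such that the restriction of $q$ to $W_{j-1}^d$, minus a Girsanov term, induces a principal part on $W_{j-1}/W_j$ which satisfies (wAB).
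\end{corollary}

\begin{proof}
Suppose $W_{j-1}\ne\{0\}$ has been found. Solutions of the system restricted to $W_{j-1}$ solve the full system, so the restricted system does not blow up. By Theorem \ref{thm:blow}, Lemma \ref{lem:alg} applies to it and gives $W_j$.
\end{proof}

\begin{corollary}\label{cor:generic}
Let $(n,d)\ne(2,1)$. There are disjoint open sets $\mathcal A$ and $\mathcal B$ of polynomial principal parts, whose union is dense and of full Lebesgue measure, such that for every lower-order term $g$ the driver $q+g$ is well-posed if $q\in\mathcal A$ and blows up if $q\in\mathcal B$.
\end{corollary}

\begin{proof}
We may assume $n\ge2$. Let $\mathcal A$ consist of the $q$ whose strict barrier directions positively span $\R^n$, and $\mathcal B$ of those which satisfy the hypothesis of Theorem \ref{thm:blow}. Both sets are open, by the continuity of \eqref{gauge}, and semialgebraic, by the Tarski--Seidenberg theorem. It remains to show that their union is dense.

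Suppose $q$ is reducible along a subspace $W$ of dimension $l$ and codimension $k$. Modulo $W$, we then have $q(w)=0$ and $2\Gamma(z,w)=z\,\ell(w)$ for $w\in W^d$. For fixed $W$, these requirements define a linear space of codimension at least
\[
 \tfrac12\,k\,ld\,(ld+1)+(k^2-1)\,l\,d^2 .
\]
This exceeds the dimension $kl$ of the Grassmannian unless $k=l=d=1$. So almost every $q$ is irreducible.

Let $q\notin\mathcal B$ be irreducible. Lemma \ref{lem:alg} gives barrier directions $a_0,\dots,a_n$ with sum zero which span $\R^n$. Define $q_0$ by
$a_i\cdot q_0(z)=|a_i^Tz|^2-\frac1{n+1}\sum_j|a_j^Tz|^2$,
which is consistent because both sides sum to zero over $i$. Each $a_i$ is a strict barrier direction for $q+\eps q_0$, $\eps>0$. Thus $q$ lies in the closure of $\mathcal A$.
\end{proof}

\section{A game and two examples}\label{sec:ex}

Let $d=2$ and $\theta\ge0$. Two players choose bounded progressive $\R^2$-valued controls $\alpha$ and $\beta$. Under the measure $\bP^{\alpha,\beta}$ with density $\mathcal E(\int(\alpha+\beta)\cdot dB)_T$, the state $B$ has drift $\alpha+\beta$. Each player pays for her own effort and is helped or hurt by the direction of the other's. The costs are
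\begin{align*}
 J^1(\alpha,\beta)&=\bE^{\alpha,\beta}\Big[\xi^1+\int_0^T\big(\tfrac12|\alpha|^2+\theta(\beta_1^2-\beta_2^2)\big)dt\Big],\\
 J^2(\alpha,\beta)&=\bE^{\alpha,\beta}\Big[\xi^2+\int_0^T\big(\tfrac12|\beta|^2+2\theta\,\alpha_1\alpha_2\big)dt\Big].
\end{align*}
A Nash equilibrium is a pair from which neither player can lower her cost by changing her own control. Put
\[
 \theta_*=\max_{0\le s\le1}\frac{s(1-s)}{2\sqrt{1+s^6}}\approx0.124 .
\]

\begin{proposition}
If $\theta\le\theta_*$, the game has exactly one Nash equilibrium in bounded controls for every $\xi\in\bD$. If $\theta>\theta_*$, there is a Lipschitz $\xi$ for which it has none.
\end{proposition}

\begin{proof}
For given $(\alpha,\beta)$, the conditional remaining costs $Y^1,Y^2$ are bounded and solve linear BSDEs with integrands $Z^1,Z^2\in\bmo$. For any other bounded $\alpha'$, Girsanov's theorem gives
\[
 J^1(\alpha',\beta)-J^1(\alpha,\beta)=\tfrac12\,\bE^{\alpha',\beta}\int_0^T\big(|\alpha'+Z^1|^2-|\alpha+Z^1|^2\big)dt .
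\]
Testing with $\alpha'=-Z^1$ on $\{|Z^1|\le k\}$ and $\alpha'=\alpha$ elsewhere, we see that $\alpha$ is a best response if and only if $\alpha=-Z^1$. The same holds for the second player. So equilibria correspond exactly to regular solutions for the driver
\begin{align*}
 q^1(z)&=\tfrac12|z^1|^2+\theta\big((z^2_1)^2-(z^2_2)^2\big)-z^1\cdot(z^1+z^2),\\
 q^2(z)&=\tfrac12|z^2|^2+2\theta\,z^1_1z^1_2-z^2\cdot(z^1+z^2).
\end{align*}
The matrices with $a^Tz=0$ have rows $z^1=-a_2e$ and $z^2=a_1e$, with $e\in\R^2$. The maximum of $a\cdot q(z)$ over $|e|=1$ is
\[
 \tfrac12a_1a_2(a_1+a_2)+\theta\sqrt{a_1^6+a_2^6}.
\]
Let $\theta\le\theta_*$, and let $s\in(0,1)$ attain the maximum which defines $\theta_*$. Then $(1,-s)$, $(-s,1)$ and $(-1,-1)$ are barrier directions. They positively span $\R^2$, and Theorem \ref{thm:exist} applies.

Let $\theta>\theta_*$. A barrier direction must have $a_1a_2(a_1+a_2)<0$. So either both coordinates are negative, or $a$ is a positive multiple of $(1,-s)$ or $(-s,1)$ with $0<s<1$. The second case is excluded by the definition of $\theta_*$. Theorem \ref{thm:blow} applies with $v=(1,1)/\sqrt2$.
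\end{proof}

The next example shows that energy methods for the Markovian problem do not protect against path-dependent data.

\begin{example}
Let $d=1$, identify $\R^5$ with the traceless symmetric $3\times3$ matrices with the inner product $\tr(az)$, and let $q(z)=z^2-\frac13\tr(z^2)I$. Given $a\ne0$, choose orthonormal eigenvectors $e_1,e_2,e_3$ of $a$ so that the third eigenvalue $\lambda_3$ is negative. For $z=e_1e_2^T+e_2e_1^T$ we have $\tr(az)=0$ and $\tr(a\,q(z))=-\lambda_3>0$. There is thus no barrier direction, and $q$ blows up.

Nevertheless, $\xi=\varphi(B_T)$ admits a regular solution for every smooth periodic $\varphi$ and every $T$. Indeed, let $u$ be the local smooth solution of $u_s=\frac12u_{xx}+q(u_x)$ with $u(0)=\varphi$. Its derivative $w=u_x$ solves $w_s=\frac12w_{xx}+q(w)_x$. As $q$ is the gradient of $\frac13\tr(z^3)$, the $L^2$ norm of $w$ over a period is nonincreasing. Duhamel's formula then gives
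\[
 \|w(s)\|_\infty\le\|\varphi'\|_\infty+C\|\varphi'\|_2\int_0^s(s-r)^{-3/4}\|w(r)\|_\infty\,dr .
\]
By the singular Gronwall inequality, $w$ is bounded on bounded time intervals. So $u$ is global, and $Y_t=u(T-t,B_t)$ gives a regular solution.
\end{example}

Finally, irreducibility cannot be dropped from Theorem \ref{thm:main}.

\begin{example}\label{exa:red}
Let $n=2$, $d=1$ and write $z=(z_1,z_2)$. The principal parts
\[
 q(z)=\big(0,\tfrac12(z_1^2+z_2^2)\big)\quad\text{and}\quad q'(z)=q(z)-z\,z_2
\]
differ by a Girsanov term, so they have the same barrier directions, namely those with $a_2\le0$. Neither satisfies (wAB).

Up to scaling, $q$ is the driver of \cite{FdR}. It admits a regular solution for every $\xi\in\bD$. Indeed, $Y^1_t=\bE_t\xi^1$ has a bounded integrand $Z^1$, and $\bE_t\int_t^T|D_tZ^1|^2ds\le[\xi]^2$. With $\zeta_t=\exp(\xi^2+\frac12\int_t^T|Z^1|^2ds)$, the Clark--Ocone formula gives the bounded processes
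\[
 Y^2_t=\log\bE_t\zeta_t,\qquad Z^2_t=e^{-Y_t^2}\,\bE_t\Big[\zeta_t\Big(D_t\xi^2+\int_t^TZ^1D_tZ^1ds\Big)\Big].
\]

The driver $q'$ corresponds to the complex Burgers equation, whose singularities are studied in \cite{PS}. For any solution with bounded $Y$, the process $\exp(-Y^2+iY^1)$ is a martingale which never vanishes. By the intermediate value theorem there is an odd, bounded, Lipschitz $\varphi$ with $\bE\cos\varphi(B_T)=0$. For $\xi=(\varphi(B_T),0)$ the martingale would start at $0$, so there is no bounded solution.
\end{example}

\end{document}
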